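\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amssymb, mathtools, fullpage}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\Phol}{\Pi^{\mathrm{hol}}}
\newcommand{\Lan}{L_p^{\mathrm{an}}}
\newcommand{\Lgeom}{L_p^{\mathrm{geom}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

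\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{$p$-adic Rankin--Selberg $L$-functions via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a short proof of Loeffler's interpolation formula for the 3-variable $p$-adic Rankin--Selberg $L$-function of a Coleman family and a Hida family, by building the $L$-function directly out of classical holomorphic cusp forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The critical values of the Rankin--Selberg $L$-function of two eigenforms $f_1, f_2$, of weights $k_1 > k_2$, were interpolated $p$-adically by Panchishkin \cite{Pan82} and Hida \cite{Hid85, Hid88} when $f_1$ is ordinary at $p$. One multiplies $f_2$ by a family of Eisenstein series, and applies a linear functional $\lambda$ attached to $f_1$. If $f_1$ has positive slope, then $\lambda$ is only given on overconvergent forms, and the product is not overconvergent.

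Urban \cite{Urb14} introduced nearly-overconvergent forms to address this, but his construction of a 3-variable $L$-function had a gap. Loeffler and Zerbes \cite[\S 9]{LZ16} then used Beilinson--Flach elements to define a ``geometric'' $L$-function $\Lgeom(\cF_1, \cF_2)$ for two Coleman families, and evaluated it at crystalline points. The main theorem of Loeffler's paper \cite[Theorem 6.3]{Loe18} evaluates it at \emph{all} critical points when $\cF_2$ is ordinary. The proof uses Urban's theory to construct two infinite collections of 2-variable $L$-functions, and transports the formula along their intersections.

Later constructions, due to Andreatta--Iovita and Urban \cite{AI21} (with a restriction on the weights) and to Graham--Pilloni--Rodrigues Jacinto \cite[\S 7.3]{GPRJ25} (without it), need neither an Euler system nor ordinarity. They rest on a theory of $p$-adic powers of the Gauss--Manin connection, acting on nearly-overconvergent forms of unbounded degree.

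\subsection{Aims of this paper}

We give a new proof of Loeffler's theorem, restated below as Theorem \ref{thm:main}. It comes from two observations. The first is that $\lambda$ extends canonically to any $q$-series $H$ whose iterates $U_p^m H$ are exponentially close to overconvergent forms of at most exponential size. The second is that if we take the classical formula for the holomorphic projection of the Rankin--Selberg product, and cut it off after a fixed number of terms, we obtain such a series in all three variables. The approximating families are Lagrange interpolation polynomials through finitely many classical cusp forms of level $Np$.

This produces a single function with the right value at every critical point, crystalline or not (Theorem \ref{thm:an}). Its construction uses no nearly-overconvergent forms, overconvergent projector or 2-variable $L$-functions, and no overconvergent form is ever differentiated in $q$ or twisted. The geometry involved is Coleman's original theory, together with Laurent series on an annulus. Beilinson--Flach elements appear only at the end, where the crystalline formula of \cite{LZ16} identifies our function with $\Lgeom$.

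Several ingredients have precedents. Playing congruences off against the growth of $a_p^{-m}$ is the idea behind admissible measures, which Panchishkin \cite{Pan03} applied to families of positive slope; see also \cite{Vie09, FO25} for Rankin convolutions. Graham, Pilloni and Rodrigues Jacinto likewise spread estimates from the ordinary locus to a small neighbourhood of it. Advocaat, Kiming and Wiese \cite{AKW22} deduce overconvergence rates for the Eisenstein family from its classical members by inverting Vandermonde matrices. Lemma \ref{lem:norms} consists of $p$-adic forms of the three-circles theorem and of the Bernstein--Walsh inequality, and Lemma \ref{lem:hol} is a standard computation. Our contribution is to combine these so that the ordinary theory of overconvergent forms suffices.

\section{Rankin--Selberg periods}

\subsection{Weights and Eisenstein series}

We embed $\overline{\QQ}$ in $\CC$ and in $\CC_p$, and take all rigid spaces over $\CC_p$, with $|p| = 1/p$. Put $\bfp = p$ if $p$ is odd and $\bfp = 4$ otherwise, and let $\gamma = 1 + \bfp$. The space $\cW$ of continuous characters of $\Zp^\times$, written additively, is a finite union of open unit discs with coordinate $\kappa(\gamma) - 1$. For $\rho \in p^{\QQ}$ with $|\bfp| \le \rho < 1$, the locus $|\kappa(\gamma) - 1| \le \rho$ is an affinoid subgroup $\cW_\rho$ containing $\ZZ$. The analytic function $w(\kappa) = \log \kappa(\gamma) / \log \gamma$ is a local coordinate everywhere on $\cW$.

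A character $\kappa = k + \chi$, with $k \in \ZZ$ and $\chi$ of finite order, is \emph{locally algebraic}; then $w(\kappa) = k$. Fix $N$ prime to $p$. A modular form of level dividing $Np^\infty$ has \emph{weight-character} $k + \chi$ if it has weight $k$ and the diamond operators at $p$ act by $\chi$. For $a, b \in \cW$, and $\zeta_N = e^{2 \pi i / N}$, set
\[
 \cE(a, b) = \sum_{\substack{d, d' \ge 1 \\ p \nmid dd'}} d^{a} (d')^{b} \left( \zeta_N^{d} - (-1)^{a + b} \zeta_N^{-d} \right) q^{dd'}.
\]
Let $\theta = q\, \frac{d}{dq}$ and $X = -1/(4 \pi y)$, where $y$ is the imaginary part on the upper half-plane. The Maass--Shimura operator in weight $l$ is given, for holomorphic $g$, by
\begin{equation}
 \label{eq:maass}
 \delta_l(g X^i) = \theta(g) X^i + (l - i)\, g X^{i+1}.
\end{equation}
Suppose that $a, b$ are locally algebraic, with $t = w(a) \ge 0$ and $u = w(b) \ge 0$, and put $s = \min(t, u)$. Then $\cE(a - s, b - s)$ is a holomorphic Eisenstein series of weight-character $a + b + 1 - 2s$. Its level divides $Np^\infty$, and is $\Gamma_1(N) \cap \Gamma_0(p^2)$ if $a, b \in \ZZ$; see \cite[\S 5.3]{LLZ14}. Thus $\cE(a, b)$ is the $q$-expansion of the nearly-holomorphic form $\cE^{\mathrm{nh}}(a, b) = \delta^s \cE(a - s, b - s)$.

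\subsection{Holomorphic projection}

A nearly-holomorphic form of weight $k$ and degree at most $s$ in $X$, with $k > 2s$, is uniquely of the form $h + \delta_{k-2}(h')$, with $h$ holomorphic and $h'$ of degree less than $s$ \cite{Shi76}. Its holomorphic projection $\Phol$ is $h$.

\begin{lemma}
 \label{lem:hol}
 Let $a, b, t, u$ be as above, let $f$ be a cusp form of weight $k_2 \ge 1$, and put $k = k_2 + t + u + 1$. Then the cusp form $\Phol\left(f \cdot \cE^{\mathrm{nh}}(a, b)\right)$ has $q$-expansion
 \[
  \sum_{i = 0}^{\min(t, u)} (-1)^i \frac{\binom{t}{i} \binom{u}{i}}{\binom{k - 2}{i}}\, \theta^i \big( f \cdot \cE(a - i, b - i) \big).
 \]
\end{lemma}

\begin{proof}
 Iterating \eqref{eq:maass} gives $\delta_l^s(g) = \sum_i i! \binom{s}{i} \binom{l + s - 1}{i} \theta^{s - i}(g) X^i$. In our case $l + s - 1 = \max(t, u)$, so
 \[ f \cdot \cE^{\mathrm{nh}}(a, b) = \sum_{i = 0}^{s} i! \binom{t}{i} \binom{u}{i} f \cdot \cE(a - i, b - i)\, X^i. \]
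 We have $2s \le k - 2$. The linear map $g X^i \mapsto (-1)^i \theta^i(g) \big/ \big( i! \binom{k-2}{i} \big)$, defined for $i \le s$, fixes holomorphic forms and kills $\delta_{k-2}(g X^i)$ for $i < s$, by \eqref{eq:maass}. So it computes $\Phol$.
\end{proof}

By linearity, $\Phol$ and this formula extend to cusp forms $f$ with coefficients in $\CC_p$.

Now let $f_1, f_2$ be $p$-stabilised newforms of weight-characters $\kappa_1, \kappa_2$ and tame levels $N_1, N_2$, with $f_1$ of finite slope. Take $N$ to be a common multiple of $N_1$ and $N_2$ with no further prime factors. Write $f_1^c$ for the $p$-stabilised newform obtained by twisting $f_1$ by the inverse of its prime-to-$p$ nebentypus. Let $\lambda_{f_1^c}$ be the trace to tame level $N_1$, followed by the Hecke-equivariant functional taking $f_1^c$ to $1$.

\begin{definition}[{\cite[\S 2.2]{Loe18}}]
 For $\sigma$ locally algebraic with $1 \le w(\kappa_2) \le w(\sigma) \le w(\kappa_1) - 1$, put
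 \[
  I(f_1, f_2, \sigma) = N^{\kappa_1 + \kappa_2 - 2\sigma - 2} \cdot \lambda_{f_1^c}\Big( \Phol \big( f_2 \cdot \cE^{\mathrm{nh}}(\sigma - \kappa_2,\, \kappa_1 - 1 - \sigma) \big) \Big).
 \]
\end{definition}

For $\sigma = j + \chi$ this is an explicit multiple of the imprimitive $L$-value $L^{\mathrm{imp}}(f_1, f_2, \chi^{-1}, j)$. The factor is discussed in \emph{loc.cit.}, and plays no part here.

\section{Overconvergent families}

\subsection{Coleman's theory}

Let $Y$ be a reduced affinoid with a weight map $\kappa : Y \to \cW$. We write $\cB(Y)$ for the ring of $q$-series with bounded coefficients in $\cO(Y)$, and $\|H\|$ for the supremum of the sup norms of the coefficients of $H$. The operators $\theta$ and $U_p : \sum c_n q^n \mapsto \sum c_{np} q^n$ have norm at most $1$. Let $E_\kappa$ be Coleman's Eisenstein family, evaluated at the projection of $\kappa$ to the identity component of $\cW$. It has constant term $1$ and norm $1$, so multiplication by $E_\kappa^{\pm 1}$ preserves $\|\cdot\|$.

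For small rational $v \ge 0$, let $Z(v)$ be the connected component containing $\infty$ of the locus in $X_1(N\bfp)$ where the Hasse invariant has valuation at most $v$. The module $S_v(Y) \subset \cB(Y)$ of $v$-overconvergent cuspidal families consists of the series $G = E_\kappa\, g$, where $g \in \cO(Z(v) \times Y)$ vanishes at the cusps, and $(\ZZ / \bfp)^\times$ acts on $g$ by the restriction of $\kappa$ to the roots of unity. We set $\|G\|_v = \sup |g|$. We use the following standard facts, for $v > 0$ sufficiently small; see \cite{Col97}, \cite[\S 2]{CM98} and \cite[\S\S 6--7]{Buz07}.

\begin{itemize}
 \item[(C1)] The affinoid $Z(0)$ has smooth irreducible reduction, and $\|G\|_0 = \|G\|$. Its complement in $Z(v)$ is a finite disjoint union of annuli $\{ p^{-\mu v} \le |z| < 1 \}$, where the parameter $z$ and the constant $\mu > 0$ depend on the annulus but not on $v$.
 \item[(C2)] The operator $U_p$ preserves $S_v(Y)$, and is bounded for $\|\cdot\|_v$.
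 \item[(C3)] Each classical cusp form of level dividing $Np^\infty$ and weight-character $\kappa$ is overconvergent of weight $\kappa$. For integers $k \ge 2$, the series $E_k$ is a classical form of weight $k$ and level $\Gamma_1(\bfp)$, and it has no zeros on $Z(v)$, for some $v > 0$ independent of $k$.\footnote{The uniformity follows from the basic fact that $E_\kappa(q) / E_\kappa(q^p)$ is a unit on some $Z(v) \times \cW_\rho$. Indeed, if $E_k$ vanishes at a point of $Z(v)$, it then vanishes at each preimage of that point under the canonical lift of Frobenius, where the valuation of the Hasse invariant is $p$ times smaller. So one zero outside $Z(0)$ would give infinitely many. There are none on $Z(0)$, since $E_k$ is congruent to $1$.}
\end{itemize}

\begin{lemma}
 \label{lem:norms}
 Let $v > 0$ be sufficiently small.
 \begin{itemize}
  \item[(i)] For $G \in S_v(Y)$ and rational $0 < \eta < 1$, we have $\|G\|_{\eta v} \le \|G\|^{1 - \eta}\, \|G\|_v^{\eta}$.
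  \item[(ii)] There is a constant $C_1 \ge 1$ such that every cusp form $G$ of weight $k \ge 2$ and level $\Gamma_1(N) \cap \Gamma_0(p)$ is $v$-overconvergent, with $\|G\|_v \le C_1^k\, \|G\|$.
 \end{itemize}
\end{lemma}

\begin{proof}
 We may assume that $Y$ is a point and $G \ne 0$. On one of the annuli of (C1), write $g = G / E_\kappa = \sum g_n z^n$. The logarithm of the supremum of $|g|$ on the circle $|z| = p^{-\mu \nu}$ is
 \[ M(\nu) = \max_n \left( \log |g_n| - n \mu \nu \log p \right) \qquad (0 < \nu \le v). \]
 This function is convex and piecewise linear. It tends to $\log \|G\|$ as $\nu \to 0$, because the annulus is attached to $Z(0)$, whose reduction is irreducible. Convexity gives (i).

 In (ii), $g$ is a ratio of two classical forms of weight $k$. So it is a rational function of degree $O(k)$ on $X_1(N\bfp)$, and it has no poles on $Z(v)$ by (C3). If a single term $g_n z^n$ with $n \ne 0$ dominates on some circle, then $g$ maps that circle onto its image with degree $|n|$, so $|n| \le \deg g$. All slopes of $M$ are therefore $O(k)$, which gives (ii).
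\end{proof}

\subsection{Extending the linear functional}

As in \cite{LZ16, Loe18}, let $\cF_1$ be a Coleman family through a noble eigenform, over a connected affinoid neighbourhood $U_1 \subset \cW$ of its (integer) weight, and let $\lambda = \lambda_{\cF_1^c}$ be the associated functional. What we need is that $\lambda : S_v(U_1) \to \cO(U_1)$ is $\cO(U_1)$-linear and bounded for each small $v > 0$, that it specialises to $\lambda_{f_1^c}$ at each classical member $f_1$ of the family, and that
\[ \lambda \circ U_p = \alpha \lambda, \qquad \alpha = a_p(\cF_1^c) \in \cO(U_1)^\times. \]
By extension of scalars, $\lambda$ is defined on $S_v(Y)$ whenever $\kappa(Y) \subseteq U_1$. We fix $\epsilon > 0$ with $\epsilon \|\alpha^{-1}\| < 1$.

\begin{definition}
 A series $H \in \cB(Y)$ is \emph{approximable} if there are $v > 0$, $C \ge 1$ and $G_m \in S_v(Y)$, for $m \ge 1$, such that
 \[ \|G_m\|_v = O(C^m) \qquad \text{and} \qquad \|U_p^m H - G_m\| = O(\epsilon^m). \]
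\end{definition}

The approximable series form an $\cO(Y)$-module, and they are stable under pullback along maps $Y' \to Y$. Overconvergent families are approximable, with $G_m = U_p^m H$, by (C2).

\begin{lemma}
 \label{lem:extend}
 Suppose that $\kappa(Y) \subseteq U_1$.
 \begin{itemize}
  \item[(i)] If $H$ is approximable, the limit $\lambda(H) \coloneqq \lim_m \alpha^{-m} \lambda(G_m)$ exists in $\cO(Y)$ and is independent of the $G_m$. The resulting extension of $\lambda$ is $\cO(Y)$-linear and commutes with pullback.
  \item[(ii)] If $Y$ is a closed disc with coordinate $z$, and $H \in \cB(Y)$ is such that $zH$ is approximable, then $H$ is approximable.
 \end{itemize}
\end{lemma}

\begin{proof}
 (i) Suppose that $G'_m \in S_v(Y)$ satisfy $\|G'_m\|_v = O(C^m)$ and $\|G'_m\| = O(\epsilon^m)$. Choose $\eta > 0$ so small that $\epsilon^{1 - \eta} C^\eta \|\alpha^{-1}\| < 1$. Since $\lambda$ is bounded on $S_{\eta v}(Y)$, Lemma \ref{lem:norms}(i) shows that $\alpha^{-m} \lambda(G'_m) \to 0$. Taking $G'_m = G_{m+1} - U_p G_m$ proves that the limit exists. Taking the difference of two approximating sequences proves that it is well defined. The remaining assertions follow at once.

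 (ii) The bounded operator $\phi \mapsto (\phi - \phi(0)) / z$ on $\cO(Y)$ induces compatible bounded operators $D$ on $\cB(Y)$ and on $\cO(Z(v) \times Y)$. If the $G_m$ approximate $zH$, then the $E_\kappa \cdot D(G_m / E_\kappa)$ approximate $H$.
\end{proof}

\section{The 3-variable analytic $L$-function}

\subsection{Truncating the holomorphic projection}

Suppose that $Y$ carries three characters $\kappa_2, a, b : Y \to \cW$, and give it the weight map $\kappa_1 = \kappa_2 + a + b + 1$. We now regard $k = w(\kappa_1)$, $t = w(a)$ and $u = w(b)$ as analytic functions on $Y$. For $F \in \cB(Y)$ and an integer $r \ge 1$, define
\[
 \Delta_r = \prod_{j = 2}^{r + 1} (k - j), \qquad
 H_r = H_r(F) = \Delta_r \sum_{i = 0}^{r} (-1)^i \frac{\binom{t}{i} \binom{u}{i}}{\binom{k - 2}{i}}\, \theta^i \big( F \cdot \cE(a - i, b - i) \big).
\]
The factor $\Delta_r$ clears the denominators, so $H_r \in \cB(Y)$.

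Let $x \in Y$ be a point at which $\kappa_2, a, b$ are locally algebraic with $t, u \ge 0$, and at which $F$ specialises to a classical cusp form $f$ of weight-character $\kappa_2$ with $\|f\| \le 1$. Write $h_x = \Phol(f \cdot \cE^{\mathrm{nh}}(a, b))$, a cusp form of weight-character $\kappa_1(x)$. We claim that
\begin{equation}
 \label{eq:tail}
 \|h_x\| \le 2^{k(x)}, \qquad \big\| U_p^m \big( H_r(x) - \Delta_r(x) h_x \big) \big\| \le 2^{k(x)} p^{-rm}.
\end{equation}
Indeed, the denominators in Lemma \ref{lem:hol} are positive integers at most $2^{k(x)}$, so their inverses have $p$-adic absolute value at most $2^{k(x)}$. Moreover $\Delta_r(x)$ is an integer, the difference $H_r(x) - \Delta_r(x) h_x$ involves only terms with $i > r$, and $U_p^m \theta^i = p^{im} \theta^i U_p^m$.

\subsection{Lagrange interpolation}

Fix radii $\rho < R < 1$ as above. Let $B_\rho$ be a connected component of $\cW_\rho^3$, and $B_R$ the component of $\cW_R^3$ containing it; these are concentric polydiscs. The integers $\ge 2$ in each factor of $B_\rho$ form an arithmetic progression, with difference $e = \#(\ZZ/\bfp)^\times$. Taking the first $n$ terms in each factor gives a grid $\Sigma_n \subset B_\rho$ of $n^3$ points. For $x \in \Sigma_n$, let $\ell_x$ be the polynomial of degree less than $n$ in each coordinate which is $1$ at $x$ and $0$ on the rest of $\Sigma_n$.

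\begin{lemma}
 \label{lem:lagrange}
 We have $\|\ell_x\|_{B_\rho} \le C_0^n$, with $C_0$ depending only on $p$. For every $\phi \in \cO(B_R)$,
 \[ \Big\| \phi - \sum_{x \in \Sigma_n} \phi(x)\, \ell_x \Big\|_{B_\rho} \le (\rho / R)^n\, \|\phi\|_{B_R}. \]
\end{lemma}

\begin{proof}
 In any one coordinate $z$, the nodes $z_0, \dots, z_{n-1}$ satisfy $|z_i - z_j| = |\gamma^{e(i - j)} - 1| = |\bfp e (i - j)|$. Hence
 \[ \prod_{j \ne i} |z_i - z_j| = |\bfp e|^{n - 1}\, |i!\, (n - 1 - i)!| \ge |p \bfp e|^{n}, \]
 which gives the first bound. The polynomial $P = \prod_i (z - z_i)$ has norm $\rho^n$ on $B_\rho$ and $R^n$ on $B_R$. Weierstrass division on $B_R$ gives $\phi = P \psi + \phi_1$, with $\deg_z \phi_1 < n$ and both summands of norm at most $\|\phi\|_{B_R}$. Thus $\|P \psi\|_{B_\rho} \le (\rho / R)^n \|\phi\|_{B_R}$. Divide the remainder in the same way in the other two coordinates. The last remainder agrees with $\phi$ on $\Sigma_n$, so it is $\sum \phi(x) \ell_x$.
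\end{proof}

\begin{proposition}
 \label{prop:approx}
 Let $F \in \cO(\cW)[[q]]$ have coefficients bounded by $1$, and suppose that its value at each integer $k_2 \ge 2$ is a cusp form of weight $k_2$ and level $\Gamma_1(N) \cap \Gamma_0(p)$. View $F$ as a function of the first variable on $\cW_\rho^3 = \{ (\kappa_2, a, b) \}$. Then $H_r(F)$ is approximable over $\cW_\rho^3$ for all sufficiently large $r$.
\end{proposition}

\begin{proof}
 We may work on one component $B_\rho$. Choose an integer $A \ge 1$ with $(\rho / R)^A \le \epsilon$, and a constant $K$ such that $k(x) \le Kn$ for all $n$ and all $x \in \Sigma_n$. For $m \ge 1$, put $n = Am$ and
 \[ G_m = E_{\kappa_1} \sum_{x \in \Sigma_n} \ell_x \cdot \Delta_r(x)\, \frac{U_p^m h_x}{E_{k(x)}}. \]
 Each $h_x$ has level $\Gamma_1(N) \cap \Gamma_0(p^2)$, so $U_p^m h_x$ has level $\Gamma_1(N) \cap \Gamma_0(p)$. By Lemma \ref{lem:norms}(ii) and \eqref{eq:tail}, we have $G_m \in S_v(B_\rho)$ for a fixed $v > 0$, and $\|G_m\|_v \le \big( C_0 (2 C_1)^K \big)^{Am}$.

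 Let $\Phi = U_p^m H_r / E_{\kappa_1}$. Its norm on $B_R$ is at most $\|H_r\|_{B_R}$, which does not depend on $m$. We have
 \[
  \frac{U_p^m H_r - G_m}{E_{\kappa_1}} = \Big( \Phi - \sum_{x \in \Sigma_n} \Phi(x)\, \ell_x \Big) + \sum_{x \in \Sigma_n} \ell_x \cdot \frac{U_p^m \big( H_r(x) - \Delta_r(x) h_x \big)}{E_{k(x)}}.
 \]
 On $B_\rho$, the first term has norm at most $\epsilon^m \|H_r\|_{B_R}$, by Lemma \ref{lem:lagrange} applied to each coefficient of $\Phi$. The second has norm at most $\big( (2^K C_0)^A p^{-r} \big)^m$, by \eqref{eq:tail}. None of $K, C_0, A$ depends on $r$, so this is at most $\epsilon^m$ once $r$ is large.
\end{proof}

\subsection{Values at critical points}

Let $\cC$ be the ordinary locus of the cuspidal eigencurve of tame level $N_2$, or a union of its irreducible components, and let $\cF_2$ be the universal eigenform over it. By Hida theory \cite{Hid86, Wil88}, $\cC$ is reduced and finite over $\cW$, each of its irreducible components surjects onto a component of $\cW$, and $\cF_2$ is a finite $\cO(\cC)$-linear combination of ordinary $\Lambda$-adic cusp forms. The latter satisfy the hypothesis of Proposition \ref{prop:approx}, by the control theorem.

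We write points of $U_1 \times \cC \times \cW$ as $(\kappa_1, \tilde\kappa_2, \sigma)$, with $\kappa_2$ the weight of $\tilde\kappa_2$. Such a point is \emph{critical} if $\kappa_1, \kappa_2, \sigma$ are locally algebraic,
\[ 1 \le w(\kappa_2) \le w(\sigma) \le w(\kappa_1) - 1, \]
and the specialisations $f_1, f_2$ of $\cF_1, \cF_2$ are classical cusp forms.

Take any $\rho$ with $U_1 \subseteq \cW_\rho$. Let $\cC_\rho$ be the preimage of $\cW_\rho$ in $\cC$, and put $Y_\rho = U_1 \times \cC_\rho \times \cW_\rho$. The characters $\kappa_2$, $a = \sigma - \kappa_2$ and $b = \kappa_1 - 1 - \sigma$ map $Y_\rho$ to $\cW_\rho^3$. Since $H_r(F)$ is linear in $F$, Proposition \ref{prop:approx} shows that $H_r = H_r(\cF_2)$ is approximable over $Y_\rho$ for large $r$. We fix such an $r$ with $p^{-r} \le \epsilon$, and define
\[
 \Lan = N^{\kappa_1 + \kappa_2 - 2\sigma - 2} \cdot \frac{\lambda(H_r)}{\Delta_r} \in \Delta_r^{-1} \cO(Y_\rho).
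\]

\begin{theorem}
 \label{thm:an}
 Let $x = (\kappa_1, \tilde\kappa_2, \sigma)$ be a critical point of $Y_\rho$. Then the restriction of $\Lan$ to $U_1 \times \{\tilde\kappa_2\} \times \{\sigma\}$ is regular at $x$, and its value there is $I(f_1, f_2, \sigma)$.
\end{theorem}

\begin{proof}
 We must show that $\lambda(H_r) / \Delta_r$ takes the value $\lambda_{f_1^c}(h_x)$. The form $h_x$ is overconvergent by (C3). By \eqref{eq:tail}, the forms $\Delta_r(x) U_p^m h_x$ are an approximating sequence for $H_r(x)$. So Lemma \ref{lem:extend}(i) gives
 \[ \lambda(H_r)(x) = \Delta_r(x)\, \lambda_{f_1^c}(h_x), \]
 and we are done if $\Delta_r(x) \ne 0$.

 Otherwise $t(x) \le k(x) - 2 < r$. The function $t$ is constant on $U_1 \times \{\tilde\kappa_2\} \times \{\sigma\}$, so the terms of $H_r$ with $i > t$ vanish identically there. The remaining denominators $\binom{k-2}{i}$ are non-zero at $x$. Hence on a small disc $T$ around $x$ in this curve we have $H_r = \Delta_r H$ with $H \in \cB(T)$, and $H(x) = h_x$ by Lemma \ref{lem:hol}. For $T$ small, $\Delta_r$ is a unit times the coordinate $k - k(x)$, so $H$ is approximable by Lemma \ref{lem:extend}(ii). Thus $\lambda(H_r) / \Delta_r = \lambda(H)$ on $T$, and $\lambda(H)(x) = \lambda_{f_1^c}(h_x)$.
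\end{proof}

\section{Comparison with the geometric $L$-function}

Let $U_2 \subset \cW$ be an affinoid, and $\tU_2$ its preimage in $\cC$. The function $\Lgeom = \Lgeom(\cF_1, \cF_2)$ on $U_1 \times \tU_2 \times \cW$ is defined in \cite[\S 9.1]{LZ16}, and over arbitrary $U_2$ in \cite[\S 6]{Loe18}, whose normalisation we follow. One applies a Perrin-Riou regulator to a Beilinson--Flach class, obtaining an analytic function, and divides by the smoothing factor
\[
 d_c = c^2 - \varepsilon(c)^{-1} c^{2\sigma + 2 - \kappa_1 - \kappa_2}.
\]
Here $c > 1$ is an integer prime to $6pN$, and $\varepsilon$ is the product of the prime-to-$p$ nebentypus characters of the two families. The definition is compatible with enlarging $U_2$, so we regard $\Lgeom$ as a function on $U_1 \times \cC \times \cW$. Besides the analyticity of $d_c \Lgeom$, we use only the following part of the crystalline formula of Loeffler and Zerbes \cite[Theorem 9.3.2 and Remark 9.3.1]{LZ16}.

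\begin{itemize}
 \item[(LZ)] Let $\tilde\kappa_2 \in \cC$ lie over an integer $k_2 \ge 3$, and let $u \ge 0$ be an integer. Then for infinitely many integers $k_1 \in U_1$, the point $(k_1, \tilde\kappa_2, k_1 - 1 - u)$ is critical and $\Lgeom$ takes the value $I(f_1, f_2, k_1 - 1 - u)$ there.
\end{itemize}

\begin{theorem}[{\cite[Theorem 6.3]{Loe18}}]
 \label{thm:main}
 At every critical point $(\kappa_1, \tilde\kappa_2, \sigma)$ of $U_1 \times \tU_2 \times \cW$, the function $\Lgeom$ is regular, and
 \[ \Lgeom(\cF_1, \cF_2)(\kappa_1, \tilde\kappa_2, \sigma) = I(f_1, f_2, \sigma). \]
\end{theorem}

\begin{proof}
 Choose $\rho$ such that $Y_\rho$ contains the given point $x$. We first check the identity of analytic functions
 \begin{equation}
  \label{eq:compare}
  \Delta_r \cdot (d_c \Lgeom) = d_c \cdot (\Delta_r \Lan) \qquad \text{on } Y_\rho.
 \end{equation}
 By Theorem \ref{thm:an}, it holds at the points of (LZ) with $k_1$ large. These points are Zariski dense in $Y_\rho$. To see this, use the coordinates $(\kappa_1, b, \tilde\kappa_2)$, and apply in each variable in turn the fact that an infinite subset of an irreducible affinoid curve is Zariski dense. Since $Y_\rho$ is reduced, \eqref{eq:compare} follows.

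 The completed local ring of $Y_\rho$ at $x$ is $\widehat{\cO}_{\cC, \tilde\kappa_2}[[z_1, z_2]]$, where $z_1$ and $z_2$ are $w(\kappa_1)$ and $w(2\sigma - \kappa_1 - \kappa_2)$ minus their values at $x$. Up to units, $\Delta_r$ is a power of $z_1$ and $d_c$ is a power of $z_2$. So \eqref{eq:compare} forces $d_c$ to divide the analytic function $d_c \Lgeom$ in this ring; that is, $\Lgeom = \Lan$ is regular at $x$. Its value may therefore be computed along $U_1 \times \{\tilde\kappa_2\} \times \{\sigma\}$, and Theorem \ref{thm:an} gives the result.
\end{proof}

\begin{remark}
 The second paragraph of the proof shows regularity at any point of $Y_\rho$, critical or not. So the poles along $d_c = 0$ allowed for in \cite[Theorem 6.1]{Loe18} do not occur.
\end{remark}

\end{document}
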